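\documentstyle[12pt]{article}
\begin{document}
\title{NUMBER OF MAXIMA OF THE FIRST ORDER RAMAN LINE IN DISORDERED FERROELECTRICS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first order Raman (FOR) line is studied in the model where the phonon frequency shift is linear plus quadratic in a Gaussian random field and the homogeneous broadening is Lorentzian. The number of maxima of the exact line is determined for all values of nonlinearity and damping. It is proved that there are never more than two. There are two precisely inside a region bounded by two monotone curves which meet at a single cusp. The doublet is therefore not the general case, and for some nonlinearities it is created by the damping. Consequences for the spectra of $KTL$ and $KTN$ are given.
\end{abstract}

\section{Introduction}

Slow polar fluctuations make hard phonons Raman active above the transition temperature in $K_{1-x}Li_xTaO_3$ ($KTL$) and $KTa_{1-x}Nb_xO_3$ ($KTN$), so the shape of the FOR line carries information about the disorder \cite{DVTB}. Glinchuk and Kondakova \cite{GK} described this shape by a nonlinear frequency shift in a random field, combined with homogeneous broadening. The same approach had been used for magnetic resonance \cite{GK98}. From curves drawn for several parameter values they concluded that the line generally has two maxima, and in this way they explained the doublet seen in $KTN$. No criterion for the doublet was given. Moreover, their line formula is not the convolution which defines the model (see 2.1).

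Without damping the line is a noncentral $\chi^2$ density, for which Yu \cite{Yu} found the exact threshold of bimodality. Gaunt and Ouimet \cite{GO} recently studied log-convexity and log-concavity for sums and differences of two such variables. These results do not cover a damped line. The usual tool, Schoenberg's theorem \cite{Sch}, does not apply either: unlike a Gaussian, a Lorentzian can increase the number of maxima. To our knowledge even the bound of two maxima has not been established.

In the present work the problem is solved for arbitrary damping. We show that the line has one or two maxima and determine the region where it has two; the full statement is in 2.7. In terms of the quadratic coefficient $\alpha_2$, the Gaussian width $\Delta$ and the Lorentzian half-width $\Gamma$, a doublet requires $|\alpha_2|\Delta<0.28$ and $\Gamma<|\alpha_2|\Delta^2/2$. Following Yu, we use a differential equation at stationary points. At finite damping this equation involves the unknown dispersion part of the response, and the main task is to control that part.

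\section{Theory of the line shape and of its maxima}

\noindent{\bf 2.1} As in \cite{GK}, let the frequency shift be $\omega'+\alpha_2\omega'^2$, where $\omega'$ is Gaussian with zero mean and variance $\Delta^2$. Each local line is a Lorentzian of half-width $\Gamma>0$. We take $\alpha_2>0$, since the other sign gives the mirror image. With $\omega_c=-1/(4\alpha_2)$ put
\begin{equation}
y=\frac{\omega-\omega_c}{2\alpha_2\Delta^2},\qquad
\gamma=\frac{\Gamma}{2\alpha_2\Delta^2},\qquad
\mu=\frac{1}{8\alpha_2^2\Delta^2},\qquad m=\mu-\frac32 .
\end{equation}
In these units the local frequency is $x=u^2$, where $u$ is Gaussian with mean $\sqrt\mu$ and variance $1/2$. Its density is
\begin{equation}
q(x)=(\pi x)^{-1/2}e^{-x-\mu}\cosh(2\sqrt{\mu x})\quad(x>0),
\end{equation}
and $q=0$ for $x<0$. The normalized line is $I(\omega)=P(y)/(2\pi\alpha_2\Delta^2)$, where
\begin{equation}
G(z)=\int\frac{q(x)\,dx}{z-x}=R-iP,\qquad z=y+i\gamma .
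\end{equation}
Primes on $G$, $R$ and $P$ denote derivatives in $y$.

Splitting $1/(z-u^2)$ into partial fractions gives
\begin{equation}\label{exact}
G=-\frac{i\sqrt\pi}{2\sqrt z}\left[W(\sqrt z-\sqrt\mu)+W(\sqrt z+\sqrt\mu)\right]=S(z)-i\pi q(z),
\end{equation}
\[
S(z)=z^{-1/2}\left[F(\sqrt\mu+\sqrt z)-F(\sqrt\mu-\sqrt z)\right].
\]
Here $W(\zeta)=e^{-\zeta^2}{\rm erfc}(-i\zeta)$, $F$ is Dawson's integral, and $q(z)$ is the analytic continuation from $x>0$. The function $S$ is entire and is real on the real axis. This step is standard; it is also used for the speed-dependent Voigt profile \cite{BWB}. The substitution of a complex frequency made in \cite{GK} retains $q(z)$ and omits $S(z)$. The resulting expression oscillates and grows exponentially as $y\to-\infty$, so we use (\ref{exact}) instead.

The Laplace transform of $q$ is $L(\xi)=(1+\xi)^{-1/2}e^{-\mu\xi/(1+\xi)}$, and $G=-i\int_0^\infty e^{izt}L(it)\,dt$. In this correspondence $d/dz$ is multiplication by $\xi$, and $zG-1$ corresponds to $-L'$. The identity $(1+\xi)^2L'=-[(1+\xi)/2+\mu]L$ therefore gives the first of the following equations, and differentiation gives the other two:
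\begin{eqnarray}
zG''+(2z+3/2)G'+(z-m)G&=&1,\label{e0}\\
zG'''+(2z+5/2)G''+(z-m+2)G'+G&=&0,\label{e1}\\
zG''''+(2z+7/2)G'''+(z-m+4)G''+2G'&=&0.\label{e2}
\end{eqnarray}
The function $q$ obeys (\ref{e0}) with zero right-hand side. Likewise $(1+\xi)\partial_\mu L=-\xi L$ gives
\begin{equation}\label{emu}
\partial_\mu(P+P')=-P'.
\end{equation}

We shall use the following result of Yu \cite[Lemma 1 and Theorem 1]{Yu}, for one degree of freedom and noncentrality $2\mu$. The equations $q'=q''=0$ have a solution for exactly one value $\mu=\mu_0\approx2.108$, and $q$ decreases on $x>0$ if and only if $\mu\le\mu_0$.

\medskip
\noindent{\bf 2.2} Consider stationary points of $P$. They have $y>0$, since $P'>0$ for $y\le0$. Put $t=x-y$, $D=t^2+\gamma^2$, $h(t)=q(y+t)-q(y-t)$ and $M_k=\int_0^\infty h\,t\,D^{-k}dt$. Differentiation under the integral gives
\begin{equation}
P'=2\gamma M_2,\quad P'''=24\gamma(M_3-2\gamma^2M_4),\quad R''=8\gamma^2M_3-2M_2 .
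\end{equation}
For $t>y$ we have $h>0$. If $h<0$ on $(0,y)$ and $P'=0$, then with $D_y=y^2+\gamma^2$
\begin{equation}\label{neg}
R''=8\gamma^2\int_0^\infty\frac{h\,t}{D^2}\left(\frac1D-\frac1{D_y}\right)dt<0 .
\end{equation}

To describe $h$ on $(0,y)$, let $\tau=t/y$, $v=\sqrt{\mu y}$ and
\[
r_j=\frac{4v^2}{4v^2+\pi^2(j-1/2)^2},\qquad T_k=\sum_{j\ge1}r_j^k,\qquad T_1=v\tanh2v .
\]
The infinite product for $\cosh$ yields
\begin{eqnarray}
h&=&2q(y)(1-\tau^2)^{-1/4}\prod_j(1-r_j^2\tau^2)^{1/2}\,\sinh\eta,\label{h}\\
\eta&=&\sum_j{\rm artanh}(r_j\tau)-\frac12{\rm artanh}\,\tau-y\tau .\nonumber
\end{eqnarray}
The slope of $\eta$ at $\tau=0$ is $w=yq'(y)/q(y)=v\tanh2v-y-1/2$. We need two facts.

\smallskip
{\it (A) If $w\ge2/5$, then $P'>0$ for every $\gamma$.}

In this case $\eta\ge\eta_0=0.9\tau-\frac12{\rm artanh}\,\tau$. The function $h_0=2(1-\tau^2)^{-1/4}\sinh\eta_0$ changes sign once on $(0,1)$, from plus to minus. Also
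\begin{eqnarray*}
e^{0.9}\int_0^1\tau h_0\,d\tau&=&\int_0^2(u-1)u^{-1/2}e^{0.9u}du\\
&=&\sqrt2\sum_{j\ge0}\frac{1.8^j}{j!}\,\frac{j-1/2}{(j+1/2)(j+3/2)}>0 .
\end{eqnarray*}
Indeed, the only negative term of the sum is $-2/3$, and the next three add up to $0.672$. The integral stays positive after insertion of the positive decreasing factor $D^{-2}\prod_j(1-r_j^2\tau^2)^{1/2}$. Hence $M_2>0$.

\smallskip
{\it (B) If $\mu y\le2$, $P'=0$ and $P'''\ge0$, then $R''<0$.}

Each $r_j$ increases with $v$. At $v^2=2$ we have $r_1<0.77$, $r_2<0.27$ and $T_3\le r_1^3+r_2^2(\sqrt2-r_1)<0.493$. So the numbers $n_k=1/2-T_k$ are positive and increasing for $k\ge3$, and
\[
\eta=w\tau-\sum_{k\ge1}\frac{n_{2k+1}}{2k+1}\,\tau^{2k+1}.
\]
If $w\le0$, then (\ref{neg}) applies. Otherwise $0<w<2/5$ by (A), and $h$ changes sign once on $(0,y)$, from plus to minus, at some $t_1$.

On $(0,t_1)$ the ratio $\rho=h/t$ decreases. To see this, differentiate (\ref{h}):
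\[
\tau\frac{d\ln\rho}{d\tau}=\sum_{k\ge1}n_{2k}\tau^{2k}+(\eta\coth\eta-1)
-\coth\eta\sum_{k\ge1}\frac{2k\,n_{2k+1}}{2k+1}\tau^{2k+1}.
\]
Since $0<\eta<2\tau/5$, we have $\eta\coth\eta-1\le4\tau^2/75$ and $\coth\eta>5/(2\tau)$. The right side is thus at most
\[
\left(\frac53T_3-T_2-\frac7{25}\right)\tau^2+\sum_{k\ge2}(n_{2k}-2n_{2k+1})\tau^{2k}.
\]
All coefficients are negative. For the first one, note that $\frac53r_j^3-r_j^2$ is below $0.17$ for $j=1$ and negative for $j\ge2$.

Suppose now that $R''\ge0$, that is, $M_3\ge0$. For $0<t_a\le t_1$ put $D_a=t_a^2+\gamma^2$ and $Q=(1/D-1/D_a)(1/D-1/D_y)$. From $M_2=0$ and $P'''\ge0$,
\begin{equation}\label{K}
\int_0^\infty\frac{h\,t\,Q}{D^2}\,dt\le\left(\frac1{2\gamma^2}-\frac1{D_a}-\frac1{D_y}\right)M_3 .
\end{equation}
At $t_a=t_1$ the functions $h$ and $Q$ have the same sign, so the bracket is positive. As $t_a\to0$ it becomes negative. Choose $t_a\in(0,t_1)$ where it vanishes.

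For this choice $(\rho-\rho(t_a))Q\ge0$ on $(0,y)$, and $\rho Q>0$ beyond $y$. The left side of (\ref{K}) therefore exceeds
\[
\rho(t_a)\int_0^y\frac{t^2Q}{D^2}\,dt>\rho(t_a)\int_0^y\frac{t^2(\gamma^2-t^2)}{2\gamma^2D^4}\,dt
=\frac{\rho(t_a)\,y^3}{6\gamma^2D_y^3}>0 .
\]
This contradicts (\ref{K}) and proves (B).

\medskip
\noindent{\bf 2.3} Maxima appear or disappear at points where $P'=P''=0$, which we call shoulders. Put $p=P/\gamma$ and let $\langle\cdot\rangle$ be the average with the normalized weight $q/(pD)$. Define
\[
U=\gamma^2/D,\quad a=R'/p,\quad b=R''/p,\quad s=2a+b,
\]
and let $\bar t$ and $V>0$ be the mean and variance of $t$. Directly from the integrals,
\[
\bar t=-R/p,\quad \langle D\rangle=1/p,\quad a=2\langle U\rangle-1,\quad
P''=2P\gamma^{-2}\left(3\langle U\rangle-4\langle U^2\rangle\right).
\]
At a shoulder $\langle tU\rangle=0$ and $\langle U^2\rangle=\frac34\langle U\rangle$. So $U$ has variance $(1+a)(1-2a)/8$, and its covariance with $t$ is $-\bar t(1+a)/2$. The Cauchy--Schwarz inequality gives
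\begin{equation}\label{CS}
-1<a<\frac12,\qquad V\ge\frac{2(1+a)}{1-2a}\,\bar t^{\,2}.
\end{equation}
Since $G'$ and $G''$ are real at a shoulder, the imaginary and real parts of (\ref{e0}) give
\begin{equation}\label{mom}
\bar t=m-y+s,\qquad V=\frac32a+s(y-\bar t).
\end{equation}
Multiplying (\ref{e1}) by $\bar z$ and taking the imaginary part, we also get
\begin{equation}\label{P3}
-|z|^2P'''/P=2y-m(1+a)+\frac32b .
\end{equation}
These relations remove the restriction $\mu y\le2$ at shoulders.

\smallskip
{\it (C) At every shoulder with $P'''\ge0$ one has $b<0$.}

Suppose $b\ge0$. Then $\mu y>2$ by (B), and $2y\le m(1+a)$ by (\ref{P3}). Hence $y<3m/4$, which together with $\mu y>2$ forces $m>1$.

Let first $a\ge0$. Then $s\ge2a\ge0$, $\bar t>m/4+s$ and $y-\bar t<m/2-s$. Inserting these into (\ref{mom}) and using $V\ge2\bar t^{\,2}$ gives
\[
m^2/8+ms/2+3s^2\le3s/4 .
\]
For $m>1$ this implies $3s^2-s/4+1/8<0$, which is impossible.

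Let now $a<0$, so that $y<m/2$. Since $v>\sqrt2$, we have $\tanh2v>0.993$, and (A) gives $0.993v<y+0.9$. Thus $y>1/2$ and $\mu y<1.015(y+0.9)^2$. Combined with $\mu>2y+3/2$, the last inequality gives $y<1.1$. On $1/2<y<1.1$ it then gives $\mu<4$. Consequently
\[
0<m-2y<3/2,\qquad 1+a\ge2y/m>2/5 .
\]
By (\ref{mom}), $V=\frac32a-s(m-2y+s)$, so $V>0$ requires $s<0$. As $a\le s/2$,
\[
0<V\le|s|\,(m-2y-3/4-|s|)<9/64 .
\]
The bracket equals $\bar t-y-3/4$ and is positive, so $\bar t>5/4$. But then (\ref{CS}) gives $V>25/44$. This contradiction proves (C).

\smallskip
{\it (D) At every point with $P'=P''=P'''=0$ one has $R''+R'''>0$ and $P''''<0$.}

The imaginary part of (\ref{e1}) is now $R'''+2R''+R'=p$. Multiply (\ref{e2}) by $\bar z$, take the imaginary part and eliminate $R'''$. This gives
\[
R''+R'''=p(1-a-b),\qquad -|z|^2P''''/P=\frac72-\frac32a-\left(\mu+\frac32\right)b .
\]
Both right sides are positive, since $a<1/2$ and $b<0$.

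\smallskip
{\it (E) Shoulders with $P'''\ge0$ have $y$ bounded, uniformly in $\mu$ and $\gamma$.}

For large $y$, (A) gives $m<y+1/2$, and then (\ref{P3}) gives $s<3/2-y/3$. So $s\to-\infty$ and $y-\bar t=2y-m-s\to+\infty$ as $y\to\infty$. By (\ref{mom}) this would make $V$ negative.

\medskip
\noindent{\bf 2.4} We next describe all stationary points by one function. At $\mu=0$ the identity $(1+\xi)L'=-L/2$ gives $z(G+G')+G/2=1$. At a stationary point its imaginary part reads $a=\langle x\rangle+1/2$. So $\langle U\rangle>3/4$ and $P''<0$. Hence for $\mu=0$ there is only one stationary point, a nondegenerate maximum $y_0(\gamma)$.

The function $\phi=\partial_\mu\ln q=-1+\sqrt{x/\mu}\,\tanh(2\sqrt{\mu x})$ increases with $x$; at $\mu=0$ it is $2x-1$. Wherever $P'=0$, therefore,
\begin{equation}
J\equiv\partial_\mu P'=2\gamma\int q\,t\,[\phi(x)-\phi(y)]\,D^{-2}dx>0 .
\end{equation}
By (A), $P'>0$ at fixed $y$ for large $\mu$. It follows that $P'>0$ for $y<y_0$, while for $y\ge y_0$ there is a unique value $\mu=\Lambda(y,\gamma)\ge0$ at which $P'=0$. The function $\Lambda$ is analytic, and
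\begin{equation}\label{sign}
{\rm sign}\,P'={\rm sign}\,(\mu-\Lambda(y,\gamma)).
\end{equation}
It starts from $\Lambda(y_0,\gamma)=0$ with positive slope. It tends to infinity with $y$, because $P'\sim-2\gamma/y^3$ at fixed $\mu$.

Implicit differentiation, with $\partial_\gamma P=-R'$, gives
\begin{equation}\label{L1}
\Lambda_y=-P''/J,\qquad\Lambda_\gamma=R''/J .
\end{equation}
Thus shoulders are the zeros of $\Lambda_y$, and at them $\Lambda_{yy}=-P'''/J$. At a shoulder (\ref{emu}) also gives $\partial_\mu P''=-J$. If in addition $\Lambda_{yy}=0$, we call the point a cusp. By (D), at every cusp
\begin{equation}\label{L2}
\Lambda_{yyy}=-P''''/J>0,\qquad\Lambda_{y\gamma}=(R'''+R'')/J>0 .
\end{equation}

\medskip
\noindent{\bf 2.5} Consider weak damping. Take a sequence of shoulders with $\gamma\to0$ and $y$ bounded, passing to subsequences when necessary. By (A), $\mu y$ is bounded.

If $y$ has a positive limit, then $P\to\pi q$ with all derivatives, by (\ref{exact}). In the limit $q'=q''=0$. The equation for $q$ then gives $y=m$ and $yq'''=-q$. So $\mu\to\mu_0$ and eventually $P'''<0$.

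Let now $y\to0$. At $\mu=0$ we have $P'=-\frac12\sqrt\pi\,{\rm Re}\,z^{-3/2}+O(|z|^{-1/2})$, which shows that $y_0>\gamma/2$ for small $\gamma$. Put $\ell=|z|$. We may then assume $z/\ell\to\zeta=e^{i\theta}$ with $0\le\theta<\pi/2$, and $\mu\ell\to\kappa<\infty$. By (\ref{exact}),
\[
P^{(k)}=E\ell^{-k}\left[{\rm Re}\,f^{(k)}(\zeta)+o(1)\right]+\varepsilon_k,
\]
where $E=\sqrt{\pi/\ell}\,e^{-\mu}$, $f=\zeta^{-1/2}\cosh(2\sqrt{\kappa\zeta})$ and $\varepsilon_k=-{\rm Im}\,S^{(k)}(z)$.

If $\mu$ were bounded, then $\kappa=0$ and $\varepsilon_k=O(\gamma)$. We would need $\cos(3\theta/2)=\cos(5\theta/2)=0$, which is impossible. So $\mu\to\infty$. The large-argument expansion of $F$ gives $S^{(k)}(z)\sim-k!\,\mu^{-k-1}$ uniformly for $|z|\le1$, whence $\varepsilon_k\sim(k+1)!\,\gamma\mu^{-k-2}$.

The equation $P'=0$ now implies ${\rm Re}\,f'\le0$ and $\varepsilon_1=O(E/\ell)$. Thus $\varepsilon_2$ and $\varepsilon_3$ are negligible, and ${\rm Re}\,f''=0$. This excludes $\theta=0$, since $\zeta f''=\kappa f-\frac32f'$ would then be positive. Hence $\gamma$ and $\ell$ are comparable. The bound on $\varepsilon_1$ becomes $\gamma^{5/2}=O(\mu^3e^{-\mu})$, so $\kappa=0$ and $f=\zeta^{-1/2}$.

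It follows that $\theta=\pi/5$. Then ${\rm Re}\,f'''=-\frac{15}8\cos(7\pi/10)>0$, so eventually $P'''>0$. The equation $P'=0$ takes the form
\begin{equation}\label{up}
\gamma\sim\sin\frac\pi5\,\left(\frac{\sqrt\pi}{4}\,\mu^3e^{-\mu}\right)^{2/5}.
\end{equation}

Let $N(\gamma)$ be the number of points $y$ with $\Lambda_y=0$ and $\Lambda_{yy}\le0$. We claim that $N=1$ for small $\gamma$. By (E) and the above, all these points are strict maxima of $\Lambda$ and tend to $y=0$. Between two of them there would be a minimum of $\Lambda$, that is, a shoulder with $y\to0$ and $P'''\le0$. This has just been excluded, so $N\le1$.

On the other hand, at fixed $y>0$ the function $\Lambda(y,\gamma)$ tends to the root $\mu$ of $w=0$ as $\gamma\to0$. This root is unbounded both as $y\to0$ and as $y\to\infty$. So for small $\gamma$ the function $\Lambda$ has a local maximum, followed by a local minimum which stays in a fixed compact interval of $y>0$. Thus $N=1$.

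\medskip
\noindent{\bf 2.6} We now increase $\gamma$. Continuation in the width is familiar from Gaussian smoothing \cite{YP}, where the heat equation forbids the birth of new extrema. Here (\ref{L2}) plays that role, for the extrema of $\Lambda$ rather than those of $P$.

The points counted by $N$ are isolated. By (E) they cannot escape to infinity, and they cannot reach $y_0$, where $\Lambda_y>0$. Those with $\Lambda_{yy}<0$ persist under small changes of $\gamma$. Near a cusp, (\ref{L2}) shows that $\Lambda_y$ has two simple zeros for slightly smaller $\gamma$, one of which is counted, and no zeros for slightly larger $\gamma$. Hence $N$ never increases, and it drops by one at each cusp.

Since $N$ starts at 1, there is at most one cusp. Denote its parameters by $(\mu_*,\gamma_*)$, with $\gamma_*=\infty$ if there is none. For $\gamma<\gamma_*$ the function $\Lambda$ has exactly one local maximum, of height $\mu_+(\gamma)$. Because $\Lambda$ rises at both ends, it also has exactly one local minimum, of height $\mu_-(\gamma)$. Both are nondegenerate, and they merge at the cusp. For $\gamma\ge\gamma_*$ it increases strictly. By (\ref{sign}), $P$ has two maxima exactly when $\gamma<\gamma_*$ and $\mu_-<\mu<\mu_+$, and one otherwise.

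It remains to locate this region. By (C) and (\ref{L1}), $\mu_+$ decreases strictly, and by 2.5 it obeys (\ref{up}). For the other statements we need a few values of $S=\sum s_nz^n$. From (\ref{e0}),
\[
s_0=2F'(\sqrt\mu),\quad \frac32s_1=1+ms_0,\quad n\left(n+\frac12\right)s_n=(m+2-2n)s_{n-1}-s_{n-2}.
\]
With $F'(r)=1-2rF(r)$, this recurrence gives
\[
\begin{array}{c|c|rrrrr}
\mu&F(\sqrt\mu)&s_2&s_3&s_4&s_5&s_6\\ \hline
2&0.45254&-0.03201&-0.03504&0.01249&-0.00213&0.00020\\
2.1083&0.44189&-0.00831&-0.03893&0.01212&-0.00184&0.00013
\end{array}
\]
The later coefficients are below $10^{-5}$ and fall off factorially. They change the next three evaluations by less than $10^{-4}$.

By 2.5, $\mu_-\to\mu_0$ as $\gamma\to0$. At the limiting point $y=\mu_0-3/2$ the second row gives $R''=S''\approx-0.11$, while $J\approx0.35$. So $\mu_-$ initially decreases. As long as $\mu_-<\mu_0$, the density $q$ is decreasing, and (\ref{neg}) gives $\Lambda_\gamma<0$. Hence $\mu_-$ decreases strictly on the whole interval.

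At $\mu=2$, $\gamma=0.16$, the first row and $P'=\pi\,{\rm Re}\,q'(z)-{\rm Im}\,S'(z)$ give
\begin{equation}\label{ex}
P'(0.3)\approx-0.0286+0.0185<0,\qquad P'(0.5)\approx-0.0202+0.0220>0 .
\end{equation}
This line has two maxima. So $\gamma_*>0.16$, and $\mu_-<2$ for $0.16\le\gamma<\gamma_*$.

For the opposite bounds we use Yamazato's theorem \cite{Yam}: an infinitely divisible law with L\'evy density $k(x)/|x|$ is unimodal if $k$ is nonincreasing in $|x|$ on each half-line. From $L$ and the Lorentzian, our line has $k=\gamma/(\pi|x|)$ for $x<0$ and $k=\gamma/(\pi x)+(1/2+\mu x)e^{-x}$ for $x>0$. Two maxima therefore require
\[
\gamma<g(\mu)=\pi\max_{x\ge0}\,x^2(\mu-1/2-\mu x)e^{-x}.
\]
The function $g$ is nondecreasing, with $g(1.6)\approx0.156$ and $g(2)\approx0.243$, attained at $x\approx0.421$ and $x\approx0.455$. Taking $\mu$ just above $\mu_-(\gamma)$ shows that $\gamma_*\le g(2)$, so the cusp exists. Passing to the cusp gives $g(\mu_*)\ge\gamma_*>0.16$, so $\mu_*>1.6$.

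\medskip
\noindent{\bf 2.7} We have proved the following statement.

\smallskip
{\it There is exactly one pair $(\mu_*,\gamma_*)$ with $\gamma_*>0$ for which $P'=P''=P'''=0$ has a solution, and
\begin{equation}
1.6<\mu_*<2,\qquad0.16<\gamma_*<0.25 .
\end{equation}
For $0<\gamma<\gamma_*$ the equations $P'=P''=0$ define two strictly decreasing analytic curves $\mu_-(\gamma)<\mu_+(\gamma)$, which meet at $(\mu_*,\gamma_*)$. The line has exactly two maxima if
\begin{equation}\label{main}
\gamma<\gamma_*\quad\mbox{and}\quad\mu_-(\gamma)<\mu<\mu_+(\gamma),
\end{equation}
and exactly one for all other $\mu\ge0$, $\gamma>0$. As $\gamma\to0$, the upper curve obeys (\ref{up}), and $\mu_-=\mu_0-c\gamma+o(\gamma)$ with $c\approx0.3$.}
\smallskip

In the original variables, two maxima require
\begin{equation}\label{phys}
|\alpha_2|\Delta<0.28,\qquad\Gamma<|\alpha_2|\Delta^2/2<0.14\,\Delta .
\end{equation}

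\section{Application to KTL and KTN}

\noindent{\bf 3.1} The $KTL$ spectra were fitted in \cite{GK} with $\alpha_2\Delta=0.38$ for 1\% of $Li$ and $\alpha_2\Delta=0.55$ for 4\%. Both values violate the first condition in (\ref{phys}). The model thus gives a single maximum for these nonlinearities whatever the phonon lifetime, in agreement with the single asymmetric peaks reported there.

\medskip
\noindent{\bf 3.2} For $KTN$ with 15.7\% of $Nb$ at 150~K, the values in \cite{GK} are $\alpha_2\Delta=0.21$ and $\Gamma/\Delta=0.004$. They correspond to $\mu\approx2.83$ and $\gamma\approx0.0095$. Equation (\ref{exact}) gives $P'\approx-13$ at $y=0.013$ and $P'\approx0.10$ at $y=1$. The doublet therefore survives the correction of the line formula.

At 142~K the values are $\alpha_2\Delta=0.25$ and $\Gamma/\Delta=0.0036$, that is, $\mu=2$ and $\gamma=0.0072$. The linear approximation to the boundary gives $\mu_-\approx2.106$, which places this point on the one-maximum side. At weak damping the boundary lies near $\alpha_2\Delta=(8\mu_0)^{-1/2}\approx0.2435$, between the two fitted values. This supports the explanation of the fading of the second peak proposed in \cite{GK}. The parameters are taken from that paper; the spectra have not been refitted.

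\section{Discussion}

Two maxima are not the general form of the FOR line. Strong nonlinearity removes the broad maximum, and strong damping leaves one maximum at any nonlinearity. For weak nonlinearity the sharp maximum survives only if the damping is exponentially small: by (\ref{up}), the allowed $\gamma$ falls as $\exp[-1/(20\alpha_2^2\Delta^2)]$, up to a power. An observed doublet thus implies the bounds (\ref{phys}) without any fitting.

Damping can also split the line. For every $\mu$ between $\mu_*$ and $\mu_0$, the number of maxima goes from one to two and back to one as $\Gamma$ grows. This follows from (\ref{main}) and the monotonicity of the two boundaries. The example (\ref{ex}) corresponds to $\alpha_2\Delta=1/4$ and $\Gamma=0.08\Delta$; its dip is shallow.

The bound on the number of maxima extends to a three-component field with axial symmetry. Two independent transverse Gaussian components, with zero mean and equal variance, add a term $\alpha_\perp(\omega_1'^2+\omega_2'^2)$ to the shift. This term has a one-sided exponential distribution. Convolution with an exponential or a Gaussian cannot increase the number of sign changes of $P'$ \cite{Sch}. Hence, for either sign of $\alpha_\perp$ and any Gaussian instrumental width, there are at most two maxima, and (\ref{main}) remains necessary for two.

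The results concern a static Gaussian field, a quadratic shift and a constant $\Gamma$. Phonon dispersion and motional narrowing are not included. Within this model, a third maximum, or a doublet with parameters outside (\ref{main}), is impossible, so observing either would point to an additional mechanism.

\end{document}
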